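\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}

\title[Change of coefficients for finite Hopf algebras]
{Change of coefficients in the cohomology of finite Hopf algebras}
\author{Claude}
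\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative Noetherian ring, and let $A$ be a finite projective Hopf algebra over $R$ with finitely generated cohomology. We prove that the canonical map
\[
  \Hc^{\ev}(A,R)\otimes_R R' \to \Hc^{\ev}(A\otimes_R R',R')
\]
is a universal homeomorphism for every commutative $R$-algebra $R'$. We do not assume that $A$ is cocommutative, and we place no condition on the dimension, the singularities or the characteristic of $R$. We also obtain: (1) a converse, which characterizes finite generation in terms of the closed fibers; (2) the same theorem for Hochschild cohomology; (3) a reduction of the classification of thick right ideals of $A$-lattices to the case of a field; (4) an unconditional classification for the function algebra of any finite flat group scheme.
\end{abstract}

\maketitle

\section{Introduction}

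Let $R$ be a commutative Noetherian ring, and let $A$ be a Hopf algebra over $R$ that is finitely generated and projective as an $R$-module. One studies the representations of $A$ through its fibers $A_k=A\otimes_R k$, where $k$ is a residue field of $R$. To transport support varieties from the fibers to $A$, one has to compare their cohomology rings by the map
\begin{equation}\label{eq:beta}
  \beta_{R'}:\Hc^{\ev}(A,R)\otimes_R R'\to \Hc^{\ev}(A_{R'},R')
\end{equation}
with $R'=k$. This map need not be an isomorphism, even for integral group rings. The \emph{change of coefficients problem} asks whether it nevertheless induces a homeomorphism of spectra when $A$ has finitely generated cohomology.

Lau answered this question for finite groups \cite{Lau23}, and his theorem is a main input to the fiberwise stratification of \cite{BIKP}. Finite flat group schemes and groupoids are treated in \cite{BBIKP,Lau26}, building on van der Kallen's finite generation theorem \cite{vdK}. Magland recently took up the problem for noncocommutative Hopf algebras and solved it over the one-dimensional rings $R=\mathbb{Z}[\zeta]$ \cite[Section~4]{Mag26}.

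Two difficulties arise over a general base. First, $R$ may be singular and of any dimension. Second, a noncocommutative Hopf algebra can have non-semisimple special fibers of characteristic zero. In characteristic $p$, the obstruction to lifting a class of even degree across a square-zero extension vanishes on $p$-th powers. In characteristic zero, taking powers does not remove this obstruction.

In this paper we solve the problem in general. Our method is to lift idempotents rather than powers. The obstruction is a derivation, and a derivation kills every idempotent, including those that appear only after strict henselization of the cohomology ring. This is the mechanism behind Zariski's connectedness theorem \cite[\S4.3]{EGA}. We combine it with a bound on torsion, an idea already used in \cite{vdK,Mag26}. Our results are as follows.
\begin{enumerate}
\item If $A$ has finitely generated cohomology, then \eqref{eq:beta} is a universal homeomorphism for every commutative $R$-algebra $R'$. The same holds for Hochschild cohomology.
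\item The hypothesis cannot be weakened once the closed fibers have finitely generated cohomology. If \eqref{eq:beta} is injective on spectra for these fibers, then $A$ has finitely generated cohomology.
\item If $A$ has finitely generated cohomology, then the tensor product property and the classification of thick right ideals by support both pass from the geometric fibers to $A$.
\item For every finite flat group scheme $G$ over $R$, cohomological support classifies the thick right ideals of the derived category of $\mathcal{O}(G)$-lattices.
\end{enumerate}
We do not prove the conjecture of Etingof and Ostrik \cite{EO04} that cohomology over a field is always finitely generated, nor a general classification of ideals over a field. The results concern the passage between fields and Noetherian rings.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} fixes notation and proves a lemma on kernels of derivations. In Section~\ref{sec:dg}, we treat reduction modulo an ideal for a class of differential graded algebras (Theorem~\ref{thm:dg}). In Section~\ref{sec:main}, we prove the main theorem (Theorem~\ref{thm:main}), its converse (Theorem~\ref{thm:converse}) and the Hochschild version (Theorem~\ref{thm:HH}). Section~\ref{sec:support} contains the applications to supports (Theorems~\ref{thm:ideals} and~\ref{thm:OG}).

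\section{Preliminaries}\label{sec:prelim}

Throughout, $R$ is a commutative Noetherian ring and $\otimes$ means $\otimes_R$. The residue field at a prime $\fq$ is denoted by $\kappa(\fq)$. For a commutative $R$-algebra $R'$, a subscript $R'$ denotes extension of scalars. We write $Z(J)$ for the set of primes containing an ideal $J$.

\subsection{Universal homeomorphisms}
A homomorphism $B\to B'$ of commutative rings is \emph{radicial} if it is injective on spectra and induces purely inseparable extensions of residue fields. It is a \emph{universal homeomorphism} if it is integral, radicial and surjective on spectra. Equivalently, every base change of it induces a homeomorphism of spectra. Universal homeomorphisms are stable under composition, base change and filtered colimits. A surjection with nilpotent kernel is an example. See \cite{Stacks} for these facts and for strict henselization.

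\begin{lemma}\label{lem:derivation}
Let $B'$ be a commutative ring, let $\delta$ be a derivation from $B'$ to a $B'$-module, and set $B=\Ker(\delta)$. If $B'$ is finite over $B$, then the inclusion $B\to B'$ is a universal homeomorphism.
\end{lemma}
\begin{proof}
A finite injective map is surjective on spectra, so we only need to show that the inclusion is radicial. Let $\fp$ be a prime of $B$, and let $T$ be a strict henselization of $B_{\fp}$. The map $\delta$ is $B$-linear and $T$ is flat over $B$. Hence $\delta$ extends to a derivation $\delta_T$ on $B'\otimes_B T$ with kernel $T$.

If $e\in B'\otimes_B T$ is idempotent, then $(1-2e)\delta_T(e)=0$. Since $(1-2e)^2=1$, we get $\delta_T(e)=0$. Thus $e$ lies in the local ring $T$, and so $e\in\{0,1\}$.

A finite algebra over a henselian local ring is a product of local rings. Therefore $B'\otimes_B T$ is local, and so is its quotient $B'\otimes_B\kappa(\fp)^{\mathrm{sep}}$. This means that there is exactly one prime over $\fp$ and that its residue field is purely inseparable over $\kappa(\fp)$.
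\end{proof}

\subsection{Finite Hopf algebras and their cohomology}
A \emph{finite Hopf algebra} over $R$ is a Hopf algebra $A$ that is finitely generated and projective as an $R$-module. Its antipode is bijective. For an $A$-module $M$, the cohomology $\Hc^\bullet(A,M)=\Ext_A^\bullet(R,M)$ is computed by the complex
\[
  C^\bullet(A,M)=\Hom_R(A^{\otimes\bullet},M).
\]
The complex $C^\bullet(A,R)$ is a dg (differential graded) algebra whose components are finitely generated projective $R$-modules. If $A$ acts trivially on $M$, then $C^\bullet(A,M)=C^\bullet(A,R)\otimes M$. If $M$ is an $A_{R'}$-module, then $C^\bullet(A,M)=C^\bullet(A_{R'},M)$.

The ring $\Hc^\bullet(A_{R'},R')$ is graded commutative for every commutative $R$-algebra $R'$ \cite{SA04}. We denote its even part by $S_{R'}$ and put $S=S_R$. Thus \eqref{eq:beta} is a map $\beta_{R'}:S\otimes R'\to S_{R'}$. It is an isomorphism when $R'$ is flat over $R$.

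\begin{definition}
We say that $A$ has \emph{finitely generated cohomology} if $S$ is a finitely generated $R$-algebra and $\Hc^\bullet(A,M)$ is a finite $S$-module for every finitely generated $A$-module $M$.
\end{definition}

\subsection{Lattices and Koszul objects}\label{subsec:Koszul}
An \emph{$A$-lattice} is an $A$-module that is finitely generated and projective over $R$. Let $\D^b(A)$ be the bounded derived category of finitely generated $A$-modules. Let $\D(A)$ be its thick subcategory of complexes that are perfect over $R$. Truncating a projective resolution shows that each object of $\D(A)$ is represented by a bounded complex of lattices.

The category $\D(A)$ is rigid monoidal with unit $R$, and it acts on $\D^b(A)$. We write $\Hom^\bullet(X,Y)=\bigoplus_n\Hom_{\D^b(A)}(X,Y[n])$ and $\End^\bullet(X)=\Hom^\bullet(X,X)$. For $X\in\D(A)$, the ring $S$ acts on these groups through $f\mapsto f\otimes X$, naturally in both variables. Duality gives an $S$-linear isomorphism
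\begin{equation}\label{eq:dual}
  \Hom^\bullet(X,Y)\cong\Hc^\bullet(A,Y\otimes X^*).
\end{equation}
In particular, these $S$-modules are finite if $A$ has finitely generated cohomology.

For $f\in S$ of degree $n$, let $K(f)$ be the cone of $f:R\to R[n]$. For a sequence $\mathbf f=(f_1,\dots,f_d)$ of homogeneous elements, we set
\[
  K(\mathbf f)=K(f_d)\otimes\dots\otimes K(f_1).
\]
This construction commutes with extension of scalars.

\section{Reduction modulo an ideal}\label{sec:dg}

In this section, $E$ is a dg $R$-algebra whose components are flat over $R$. For an $R$-module $M$, we write $H(M)=\Hc^\bullet(E\otimes M)$. If $M$ is an $R/I$-module, then $H(M)$ is a unital bimodule over the ring $H(R/I)$. A short exact sequence of $R$-modules gives a long exact sequence that is linear for left multiplication by $H^{\ev}(R)$.

\subsection{A form of Nakayama's lemma}
The first lemma needs no commutativity of $H(R)$.

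\begin{lemma}\label{lem:Nakayama}
Let $B$ be a commutative $R$-algebra with an $R$-algebra map $B\to H^{\ev}(R)$. Suppose that $H(R/I)$ is a finite left $B$-module for every ideal $I$ of $R$. Let $Z_I\subset\Spec B$ be the zero set of the kernel of $B\to H(R/I)$. Then
\[
  Z_I=Z_0\cap Z(IB).
\]
\end{lemma}
\begin{proof}
The inclusion $\subset$ is clear. For the other inclusion, induction on the number of generators reduces us to $I=(t)$.

Let $\fp$ be a prime containing $t$ with $\fp\notin Z_I$. Some $s\notin\fp$ maps to zero in $H(R/t)$. Hence $H(M)_{\fp}=0$ for every $R/t$-module $M$. The exact sequences
\[
  0\to\mathrm{Ann}(t)\to R\to tR\to0
  \quad\text{and}\quad
  0\to tR\to R\to R/t\to0
\]
now show that $t$ acts bijectively on $H(R)_{\fp}$. By Nakayama's lemma, $H(R)_{\fp}=0$. Thus an element outside $\fp$ kills the unit of $H(R)$, that is, $\fp\notin Z_0$.
\end{proof}

\subsection{Infinitesimal neighborhoods}
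For the rest of this section we assume:
\begin{itemize}
\item[(C)] The ring $H(R/I)$ is graded commutative for every ideal $I$.
\item[(F)] The ring $H^{\ev}(R)$ is Noetherian, and $H(M)$ is finite over it for every finite $R$-module $M$.
\end{itemize}
Both conditions are inherited by the dg $R/I$-algebra $E\otimes R/I$. We fix $t\in R$.

\begin{lemma}\label{lem:thickening}
For each $n\ge1$, the map $H^{\ev}(R/t^{n+1})\to H^{\ev}(R/t^n)$ is a universal homeomorphism.
\end{lemma}
\begin{proof}
The ideal $J=t^nR/t^{n+1}R$ of $R/t^{n+1}$ has square zero. Consider the exact sequence
\[
  H^{\ev}(J)\to H^{\ev}(R/t^{n+1})\xrightarrow{\ \pi\ }
  H^{\ev}(R/t^n)\xrightarrow{\ \delta\ }H^{\mathrm{odd}}(J).
\]
It shows that $\Ker(\pi)$ has square zero.

As an $R$-module, $J$ is isomorphic to $R/I'$ for an ideal $I'$ containing $t$. Hence $H(J)\cong H(R/I')$ as bimodules over $H(R/t^n)$. By (C), the left and right actions of $H^{\ev}(R/t^n)$ on $H(J)$ agree.

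Let $x,y\in E\otimes R/t^{n+1}$ be lifts of even cocycles. Then $dx$ and $dy$ lie in $E\otimes J$, and $d(xy)=(dx)y+x(dy)$. Thus $\delta$ is a derivation. By (F), the ring $H^{\ev}(R/t^n)$ is finite over the image of $\pi$, which is $\Ker(\delta)$. Now apply Lemma~\ref{lem:derivation}.
\end{proof}

The next lemma says that one neighborhood detects liftability in all degrees at once.

\begin{lemma}\label{lem:uniform}
There is an integer $a\ge1$ such that $H(R/t^a)$ and $H(R)$ have the same image in $H(R/t)$.
\end{lemma}
\begin{proof}
Since $R$ is Noetherian, there is $c\ge1$ such that $t$ acts injectively on $N=t^cR$. By (F), there is $b\ge0$ such that $t^b$ kills all $t$-power torsion in $H(N)$. We put $a=b+c$ and consider the map of exact sequences
\[
\begin{array}{ccccccccc}
0&\to&N&\xrightarrow{\ t^b\ }&R&\to&R/t^a&\to&0\\[2pt]
 &&\phantom{\scriptstyle t^b}\big\downarrow{\scriptstyle t^b}&&\big\|&&\big\downarrow&&\\[2pt]
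0&\to&N&\hookrightarrow&R&\to&R/t^c&\to&0.
\end{array}
\]
Let $\partial$ and $\partial'$ be the connecting maps of the upper and the lower row.

Take $y\in H(R/t^a)$, with image $y'\in H(R/t^c)$. The class $\partial y\in H(N)$ maps to zero under $t^b:N\to R$. Composing with $t^c:R\to N$, we find that $t^a\partial y=0$. By the choice of $b$, it follows that $\partial'y'=t^b\partial y=0$. Hence $y'$ lifts to $H(R)$, and so does its image in $H(R/t)$. The reverse inclusion of images is clear.
\end{proof}

\subsection{The reduction theorem}

\begin{theorem}\label{thm:dg}
Assume \textup{(C)} and \textup{(F)}. For every ideal $I$ of $R$, the map
\[
  H^{\ev}(R)\otimes R/I\to H^{\ev}(R/I)
\]
is a finite universal homeomorphism.
\end{theorem}
\begin{proof}
The map is finite by (F). It is surjective on spectra by Lemma~\ref{lem:Nakayama} with $B=H^{\ev}(R)$.

Suppose that $I=(t)$, and let $B_1$ be the image of the map. By Lemma~\ref{lem:uniform}, $B_1$ is also the image of $H^{\ev}(R/t^a)\to H^{\ev}(R/t)$ for some $a$. The latter map is radicial by Lemma~\ref{lem:thickening}. Hence $B_1\to H^{\ev}(R/t)$ is radicial, which proves the theorem in this case.

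In general we use induction on the number of generators. If $I=I_0+(t)$, then the map factors as
\[
  H^{\ev}(R)\otimes R/I\to H^{\ev}(R/I_0)\otimes R/I\to H^{\ev}(R/I).
\]
The first arrow is a base change of the map for $I_0$. The second is covered by the principal case, applied to $E\otimes R/I_0$.
\end{proof}

\section{Change of coefficients}\label{sec:main}

\subsection{A criterion for finite generation}
Let $A$ be a finite Hopf algebra over $R$. To pass from quotients of $R$ to arbitrary $R$-algebras, we express finite generation in a form that survives extension of scalars. In this section, \emph{perfect} means perfect over the Hopf algebra in question.

\begin{lemma}\label{lem:Koszul}
Let $\mathbf f=(f_1,\dots,f_d)$ be a sequence of homogeneous elements of $S$ of positive degree.
\begin{itemize}
\item[(a)] If $K(\mathbf f)$ is perfect, then $\Hc^\bullet(A,M)$ is finite over $R[\mathbf f]$ for every finitely generated $A$-module $M$.
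\item[(b)] If $R$ is a field, then the converse of \textup{(a)} holds.
\item[(c)] The set of primes $\fq$ for which $K(\mathbf f)_{\kappa(\fq)}$ is perfect is open. If it is all of $\Spec R$, then $K(\mathbf f)$ is perfect.
\end{itemize}
\end{lemma}
\begin{proof}
Put $N_i=\Hom^\bullet(K(f_1,\dots,f_i),M)$, so that $N_0=\Hc^\bullet(A,M)$. These graded modules are bounded below. Up to shifts of degree, there are exact sequences
\begin{equation}\label{eq:Koszul}
  0\to N_{i-1}/f_iN_{i-1}\to N_i\to\Ker(f_i|_{N_{i-1}})\to0.
\end{equation}

(a) The module $N_d$ is finite over $R$. If $N_i$ is finite over the Noetherian ring $R[\mathbf f]$, then so is $N_{i-1}/f_iN_{i-1}$. By the graded Nakayama lemma, so is $N_{i-1}$. Descending induction gives the claim.

(b) By \eqref{eq:Koszul}, the module $N_d$ is finite over $R[\mathbf f]$ and is killed by a power of each $f_i$. Thus it is finite-dimensional. Taking $M$ to be the sum of the simple modules, we see that the minimal projective resolution of $K(\mathbf f)$ is bounded.

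(c) Truncating a projective resolution, we obtain a triangle $P\to K(\mathbf f)\to L[m]\to P[1]$ with $P$ perfect and $L$ a lattice. Let $k=\kappa(\fq)$. Since $A_k$ is self-injective, $K(\mathbf f)_k$ is perfect if and only if $L_k$ is projective.

Suppose that this is the case. Let $\widehat R$ be the completion of $R_{\fq}$. The Noetherian ring $A_{\widehat R}$ is semiperfect, and each of its simple right modules $W$ is an $A_k$-module. As $A$ and $L$ are projective over $R$, we have
\[
  \Tor_1^{A_{\widehat R}}(W,L_{\widehat R})=\Tor_1^{A_k}(W,L_k)=0.
\]
Hence $L_{\widehat R}$ is projective.

Choose an exact sequence $0\to L'\to A^r\to L\to0$, with class $\xi\in\Ext^1_A(L,L')$. By faithful flatness, $\xi$ vanishes at $\fq$, and hence on a neighborhood of $\fq$. On this neighborhood $L$ is projective. If $\xi$ vanishes at every prime, then $\xi=0$. This proves both assertions.
\end{proof}

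\begin{lemma}\label{lem:basechange}
Suppose that $A$ has finitely generated cohomology, and let $R'$ be a commutative Noetherian $R$-algebra. Then $A_{R'}$ has finitely generated cohomology and $\beta_{R'}$ is finite.
\end{lemma}
\begin{proof}
Choose homogeneous generators $\mathbf f$ of $S$ of positive degree. Let $k=\kappa(\fq)$. A finite $A_k$-module $M$ is the localization at $\fq$ of a finitely generated $A$-submodule $M_0\subset M$. Therefore $\Hc^\bullet(A_k,M)=\Hc^\bullet(A,M_0)_{\fq}$ is finite over $k[\mathbf f]$.

By Lemma~\ref{lem:Koszul} (b) and (c), the object $K(\mathbf f)$ is perfect. Hence so is $K(\mathbf f)_{R'}$, and Lemma~\ref{lem:Koszul} (a) applies over $R'$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $A$ be a finite Hopf algebra over a commutative Noetherian ring $R$, and suppose that $A$ has finitely generated cohomology. Then
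\[
  \beta_{R'}:\Hc^{\ev}(A,R)\otimes R'\to\Hc^{\ev}(A_{R'},R')
\]
is a universal homeomorphism for every commutative $R$-algebra $R'$.
\end{theorem}
\begin{proof}
Both sides commute with filtered colimits in $R'$. We may therefore assume that $R'=P/I$, where $P$ is a polynomial ring over $R$ in finitely many variables.

The dg $P$-algebra $C^\bullet(A_P,P)$ satisfies (C). It satisfies (F) by Lemma~\ref{lem:basechange}. By Theorem~\ref{thm:dg}, the map $S_P\otimes_P R'\to S_{R'}$ is a universal homeomorphism. Since $P$ is flat over $R$, we have $S_P=S\otimes P$, so this map is $\beta_{R'}$.
\end{proof}

\begin{corollary}
Keep the assumptions of Theorem~\ref{thm:main}.
\begin{itemize}
\item[(a)] If $R'$ has prime characteristic $p$, then every element of $\Ker(\beta_{R'})$ is nilpotent, and every element of $S_{R'}$ has a $p^n$-th power in the image of $\beta_{R'}$ for some $n$.
\item[(b)] The Krull dimension of $S_{\kappa(\fq)}$ is an upper semicontinuous function of $\fq$.
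\end{itemize}
\end{corollary}
\begin{proof}
Part (a) is the usual description of universal homeomorphisms in characteristic $p$. For (b), the theorem identifies this dimension with that of $S\otimes\kappa(\fq)$. The claim then follows from semicontinuity of the fiber dimension of the proper morphism $\operatorname{Proj}S\to\Spec R$.
\end{proof}

\subsection{The converse}

\begin{theorem}\label{thm:converse}
For a finite Hopf algebra $A$ over $R$, the following are equivalent:
\begin{enumerate}
\item $A$ has finitely generated cohomology.
\item For every maximal ideal $\fm$ of $R$, the fiber $A_{R/\fm}$ has finitely generated cohomology and $\beta_{R/\fm}$ is injective on spectra.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:basechange} and Theorem~\ref{thm:main} show that (1) implies (2).

Assume (2), and let $k=R/\fm$. By injectivity, $S_k^{>0}$ is the only prime of $S_k$ containing the image of $S^{>0}$. As $S_k$ is a finitely generated connected graded algebra, there is a finite sequence $\mathbf f_{\fm}$ of homogeneous elements of $S^{>0}$ such that $S_k$ is finite over $k[\mathbf f_{\fm}]$. By Lemma~\ref{lem:Koszul} (b) and (c), the fibers of $K(\mathbf f_{\fm})$ are perfect on an open neighborhood of $\fm$.

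These neighborhoods cover $\Spec R$, so finitely many of them do. Let $\mathbf f$ be the concatenation of the corresponding sequences. Over a field, the perfect complexes form a two-sided tensor ideal. Hence every fiber of $K(\mathbf f)$ is perfect. Now (1) follows from Lemma~\ref{lem:Koszul} (c) and (a).
\end{proof}

\subsection{Hochschild cohomology}
We recall the relation between Hochschild cohomology and the adjoint representation; see \cite{GK93}, and \cite[Sections~6 and~7]{Shi20} for its interpretation by an adjoint of the action functor.

For an $A$-module $X$, we make $X\otimes A$ a bimodule by the diagonal left action and by right multiplication on the second factor. The functor $X\mapsto X\otimes A$ is exact and sends $R$ to $A$. Its right adjoint sends a bimodule $M$ to the module $M^{\mathrm{ad}}$ given by the adjoint action. This adjoint is also exact. Consequently,
\begin{equation}\label{eq:HH}
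  \HH^\bullet(A/R,M)\cong\Hc^\bullet(A,M^{\mathrm{ad}}).
\end{equation}
This isomorphism is $S$-linear for the algebra map $S\to\HH^{\ev}(A/R)$ induced by the functor.

\begin{theorem}\label{thm:HH}
If $A$ has finitely generated cohomology, then
\[
  \HH^{\ev}(A/R)\otimes R'\to\HH^{\ev}(A_{R'}/R')
\]
is a universal homeomorphism for every commutative $R$-algebra $R'$.
\end{theorem}
\begin{proof}
The Hochschild cochain algebra of $A$ has finitely generated projective components and commutes with extension of scalars. As in the proof of Theorem~\ref{thm:main}, it suffices to verify (C) and (F) over a polynomial ring $P$ over $R$.

Condition (C) is the graded commutativity of Hochschild cohomology. For (F), we apply \eqref{eq:HH} over $P$ to the bimodules $A_P\otimes_P M$, with $M$ a finite $P$-module, and use Lemma~\ref{lem:basechange}.
\end{proof}

\section{Supports and thick right ideals}\label{sec:support}

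In Subsections~\ref{subsec:fibers} and~\ref{subsec:ideals}, we assume that $A$ has finitely generated cohomology.

\subsection{Supports and fibers}\label{subsec:fibers}
The \emph{support} of $X\in\D(A)$ is the closed set
\[
  V(X)=Z\bigl(\Ker(S\to\End^\bullet(X))\bigr)\subset\Spec S.
\]
It is the support of the finite $S$-module $\End^\bullet(X)$, and it is defined by a homogeneous ideal.

The support of $\Hom^\bullet(X,Y)$ lies in $V(X)\cap V(Y)$. It follows that the support of any term of a triangle lies in the union of the supports of the other two. We also have
\begin{equation}\label{eq:support}
  V(X\otimes Y)\subset V(X)
  \quad\text{and}\quad
  V(K(f)\otimes X)=Z(f)\cap V(X)
\end{equation}
for homogeneous $f\in S$. The first formula is clear. For the second, note that $f^2$ acts as zero on $K(f)\otimes X$, which gives the inclusion $\subset$. Conversely, if $\fp\notin V(K(f)\otimes X)$, then $f$ acts bijectively on $\End^\bullet(X)_{\fp}$. If moreover $f\in\fp$, then this module is zero by Nakayama's lemma.

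\begin{lemma}\label{lem:fibers}
Let $R\to k$ be a homomorphism to a field, and let $\phi_k:\Spec S_k\to\Spec S$ be the induced map. Then $V(X_k)=\phi_k^{-1}(V(X))$ for all $X\in\D(A)$.
\end{lemma}
\begin{proof}
Supports pull back under field extensions, so we may assume that $k=\kappa(\fq)$. Represent $X$ by a bounded complex of lattices. Let $E$ be the Hochschild cochain algebra of $A$ with coefficients in the dg algebra $\End_R(X)$. Its components are finitely generated and projective over $R$, and $\Hc^\bullet(E\otimes R')=\End^\bullet(X_{R'})$, computed over $A_{R'}$.

By \eqref{eq:dual}, Lemma~\ref{lem:Nakayama} applies to $E$ with $B=S$. We take $I=\fq$ and localize at $\fq$. This shows that the support of $\End^\bullet(X_k)$ over $S\otimes k$ is $V(X)\cap\Spec(S\otimes k)$. Since $\beta_k$ is finite, this support equals $\phi_k(V(X_k))$. The lemma follows because $\phi_k$ is injective by Theorem~\ref{thm:main}.
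\end{proof}

\subsection{Classification of ideals}\label{subsec:ideals}
A \emph{thick right ideal} of $\D(A)$ is a thick subcategory stable under $(-)\otimes W$ for all $W\in\D(A)$. We denote by $\langle Y\rangle$ the one generated by $Y$. We consider two properties of $A$:
\begin{itemize}
\item[(T)] $V(X\otimes Y)=V(X)\cap V(Y)$ for all $X,Y\in\D(A)$.
\item[(I)] $V(X)\subset V(Y)$ implies $X\in\langle Y\rangle$ for all $X,Y\in\D(A)$.
\end{itemize}
To study (I), we use the tensor nilpotence method of Hopkins \cite{Hop87}. Fix $Y\in\D(A)$ and a triangle
\[
  J\xrightarrow{\ \iota\ }R\xrightarrow{\ \mathrm{coev}\ }Y\otimes Y^*\to J[1].
\]
Let $\mathcal N_Y$ be the class of $W\in\D^b(A)$ such that $\iota^{\otimes n}\otimes W=0$ for some $n$.

\begin{lemma}\label{lem:nilpotence}
If $\iota^{\otimes n}\otimes W$ factors through an object of $\mathcal N_Y$, then $W\in\mathcal N_Y$. Moreover, $\mathcal N_Y$ is thick and $\mathcal N_Y\cap\D(A)=\langle Y\rangle$.
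\end{lemma}
\begin{proof}
Suppose that $\iota^{\otimes n}\otimes W$ factors through $g:J^{\otimes n}\otimes W\to W'$, where $\iota^{\otimes m}\otimes W'=0$. Then
\[
  g\circ(\iota^{\otimes m}\otimes J^{\otimes n}\otimes W)
  =(\iota^{\otimes m}\otimes W')\circ(J^{\otimes m}\otimes g)=0.
\]
Hence $\iota^{\otimes(m+n)}\otimes W=0$. This proves the first assertion, which implies that $\mathcal N_Y$ is closed under extensions. It is clearly closed under shifts and summands.

The morphism $\mathrm{coev}\otimes Y$ is split monic, so $\iota\otimes Y=0$. Thus $\langle Y\rangle\subset\mathcal N_Y$. Conversely, the cone $Q$ of $\iota^{\otimes n}$ is an iterated extension of the objects $Y\otimes Y^*\otimes J^{\otimes j}$ with $j<n$. If $X\in\D(A)$ and $\iota^{\otimes n}\otimes X=0$, then $X$ is a summand of $Q\otimes X\in\langle Y\rangle$.
\end{proof}

\begin{theorem}\label{thm:ideals}
If all geometric fibers of $A$ satisfy \textup{(T)}, then so does $A$. The same is true for \textup{(I)}. In the latter case, the assignment
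\[
  \mathcal I\mapsto
  \{\,\fp\text{ homogeneous}\mid\fp\in V(X)\text{ for some }X\in\mathcal I\,\}
\]
is a bijection from the thick right ideals of $\D(A)$ to the specialization closed sets of homogeneous primes of $S$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, the images of the maps $\phi_k$ for algebraically closed $k$ cover $\Spec S$. Thus the assertion on (T) follows from Lemma~\ref{lem:fibers}.

Assume that the geometric fibers satisfy (I). Suppose that $V(X)\subset V(Y)$ and $X\notin\langle Y\rangle$. By Lemma~\ref{lem:nilpotence}, there is an ideal $\fq$ of $R$ that is maximal subject to $X\otimes R/\fq\notin\mathcal N_Y$. The module $R/\fq$ has a finite filtration whose factors are quotients of $R$ by primes containing $\fq$. Since $\mathcal N_Y$ is thick, $\fq$ must itself be prime.

Let $k$ be an algebraic closure of $\kappa(\fq)$. By Lemma~\ref{lem:fibers}, we have $V(X_k)\subset V(Y_k)$. Hence $(\iota^{\otimes n}\otimes X)_k=0$ for some $n$. By flat base change along $R/\fq\to k$, the morphism $\iota^{\otimes n}\otimes X\otimes R/\fq$ is killed by some $t\in R\setminus\fq$. It therefore factors through
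\[
  \bigl(X\otimes R/(\fq+tR)\bigr)[-1],
\]
which lies in $\mathcal N_Y$ by the maximality of $\fq$. Lemma~\ref{lem:nilpotence} gives $X\otimes R/\fq\in\mathcal N_Y$, a contradiction. Thus $A$ satisfies (I).

Given a specialization closed set $U$ of homogeneous primes, let $\mathcal I_U$ consist of those $X$ for which all homogeneous primes in $V(X)$ lie in $U$. This is a thick right ideal. It maps to $U$, because \eqref{eq:support} realizes $Z(\fp)$ as the support of a Koszul object for each $\fp\in U$.

Finally, suppose that $\mathcal I$ maps to $U$, and let $X\in\mathcal I_U$. The set $V(X)$ has finitely many generic points, all of them homogeneous. Hence $V(X)\subset V(Y)$ for a finite direct sum $Y$ of objects of $\mathcal I$. By (I), we have $X\in\mathcal I$. Therefore $\mathcal I=\mathcal I_U$.
\end{proof}

\subsection{Examples}

\begin{example}
If $A$ is cocommutative, then it has finitely generated cohomology by \cite{vdK}. Theorem~\ref{thm:main} thus recovers the change of coefficients homeomorphism for finite flat group schemes.
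\end{example}

We now consider the dual situation. The function algebra $\mathcal O(G)$ is not cocommutative unless $G$ is commutative. Its supports over a field are studied in \cite{NP23}. We use two facts from commutative algebra.
\begin{itemize}
\item[(i)] Let $O=P/(g_1,\dots,g_c)$, where $P$ is a commutative Noetherian ring and the $g_i$ form a regular sequence. Let $N$ and $M$ be finite $O$-modules, with $N$ of finite projective dimension over $P$. Then $\Ext_O^\bullet(N,M)$ is finite over the $O$-algebra generated by $c$ central elements of $\Ext_O^2(N,N)$, which do not depend on $M$ \cite{Gul74,AS98}.
\item[(ii)] Let $O$ be an Artinian local complete intersection over a field $k$, with residue field $k$. Let $X,Y\in\D^b(O)$. If the support of $\Ext_O^\bullet(k,X)$ over the ring of operators in (i) is contained in that of $\Ext_O^\bullet(k,Y)$, then $X$ lies in the thick subcategory generated by $Y$ \cite[Section~5]{CI15}.
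\end{itemize}

\begin{theorem}\label{thm:OG}
Let $G$ be a finite flat group scheme over a commutative Noetherian ring $R$. Then $A=\mathcal O(G)$ has finitely generated cohomology. The thick right ideals of $\D(A)$ correspond bijectively to the specialization closed sets of homogeneous primes of $\Hc^{\ev}(A,R)$.
\end{theorem}
\begin{proof}
Condition (2) of Theorem~\ref{thm:converse} at $\fm$ is unchanged by localization at $\fm$. To prove finite generation, we may therefore assume that $R$ is local.

Let $O$ be the local ring of $G$ at the identity of the closed fiber. Then $\Hc^\bullet(A,M)=\Ext_O^\bullet(R,M\otimes_A O)$. Finite group schemes over a field are local complete intersections, and $G$ is flat over $R$. Hence $O$ is the quotient, by a regular sequence, of a localization $P$ of a polynomial ring over $R$. The counit makes $R$ a $P$-module with a finite Koszul resolution. Now (i) gives finite generation.

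By Theorem~\ref{thm:ideals}, it remains to verify (I) over an algebraically closed field $k$. An object $X$ decomposes as $\bigoplus_{g\in G(k)}X_g$ according to the components of $G$. The one-dimensional modules $k_g$ are invertible. Hence the object
\[
  X^\circ=\bigoplus_{g\in G(k)}X_g\otimes k_{g^{-1}}
\]
satisfies $\langle X^\circ\rangle=\langle X\rangle$ and $V(X^\circ)=V(X)$. It is a complex of modules over $O=\mathcal O(G^\circ)$. Since $k$ generates $\D^b(O)$ as a thick subcategory, $V(X^\circ)$ is the support of $\Ext_O^\bullet(k,X^\circ)$.

The ring $S_k$ is finite over the ring of operators. Thus $V(X)\subset V(Y)$ implies the hypothesis of (ii) for $X^\circ$ and $Y^\circ$. We conclude that $X\in\langle Y\rangle$.
\end{proof}

\end{document}
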